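\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mt}{\widetilde m}

\title{\bf Family Symmetry and Sequential Neutrino Dominance:\\ Five Dimensions versus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the five-dimensional see-saw with a $U(1)$ family symmetry naturally produces a pattern of neutrino masses and mixings which the four-dimensional see-saw cannot produce for any choice of charges. In four dimensions, with any number of singlets and untuned order-one coefficients, a spectrum $m_1\ll m_2\ll m_3$ with a large solar angle implies $\theta_{13}\gtrsim\sqrt{m_2/m_3}$. For bulk singlets with charges of one sign on $S^1/Z_2$, we determine all charge assignments and radii which give $m_2\ll m_3$, two large angles and one small angle. They all obey $\theta_{13}\sim m_2/m_3$, as the data suggest, whenever the dominant singlet is not lighter than the compactification scale. An explicit model reproduces the current oscillation data with all nine Yukawa coefficients of modulus one.
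\end{abstract}

\section{Introduction}

Most neutrino oscillation parameters are now known to a few percent or better. For normal ordering, the global fit of Ref.~\cite{NuFit} (variant ATM-IC23) gives
\begin{equation}\label{data}
\begin{array}{ll}
\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\cdot10^{-5}\,\mathrm{eV}^2,&
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055},\\[1ex]
\Delta m^2_{31}=(2.514\pm0.015)\cdot10^{-3}\,\mathrm{eV}^2,\quad&
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057},\\[1ex]
\delta_{CP}=117^\circ\mbox{--}406^\circ\ (3\sigma),&
\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}.
\end{array}
\end{equation}
For a hierarchical spectrum this means $m_2/m_3\approx0.17$ and $\sin\theta_{13}\approx0.15$, which suggests the pattern
\begin{equation}\label{pattern}
m_1\ll m_2\ll m_3,\qquad \theta_{12},\theta_{23}\ \mbox{large},\qquad \theta_{13}\sim m_2/m_3 .
\end{equation}
The see-saw mechanism \cite{seesaw} yields this pattern through single right-handed neutrino dominance (SRND) and its sequential extension \cite{King98,King99,King02}, provided the couplings have the right shape. One would like a $U(1)_F$ family symmetry \cite{FN} to enforce that shape. If all charges have the same sign, however, the singlet charges drop out of the light mass matrix.

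Haba \cite{Haba} and Eisele and Haba \cite{EH} observed that the five-dimensional see-saw \cite{DDG,LRRR} avoids this cancellation, and they constructed several models with SRND. As noted in Ref.~\cite{EH}, negative charges can also avoid the cancellation in four dimensions. It thus remained open whether the extra dimension achieves anything that other charges cannot. We settle this question with three results.
\begin{enumerate}
\item No four-dimensional $U(1)_F$ see-saw gives (\ref{pattern}) without tuning. This holds for any number of singlets, any charges and any charged-lepton sector, also with holomorphic zeros (Theorem~\ref{th4}).
\item In five dimensions, for singlet charges of one sign, we give necessary and sufficient conditions for a hierarchy with bi-large mixing (Theorem~\ref{thclass}). If the dominant singlet is not lighter than $1/R$, then $\theta_{13}\sim m_2/m_3$ follows for every admissible choice of charges (Theorem~\ref{thlaw}).
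\item A model with three singlets realizes all of (\ref{pattern}), and it fits (\ref{data}) with Yukawa coefficients that are pure phases.
\end{enumerate}

The closest earlier work in four dimensions is King's computer search over the charges of three singlets \cite{King99}. For diagonal and democratic heavy textures, all solutions found there have $\theta_{13}\sim\lambda$ and $m_2/m_3\sim\lambda^2$. A smaller $\theta_{13}$ appears only for an off-diagonal texture, where $m_1\sim m_2$. Theorem~\ref{th4} shows that this behavior is general. Related analyses and scans are found in Refs.~\cite{GNS,LMS,AFM,Ibe}, and non-invertible symmetries have recently been used to obtain other textures \cite{DKQ}. In five dimensions, one example in Refs.~\cite{Haba,EH} already has $\theta_{13}\sim m_2/m_3$, although with $m_1\sim m_2$. Later work extended the see-saw formula to other bulk masses and geometries and studied its phenomenology \cite{WY,GPT}. We know of no earlier charge-independent result of either kind.

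Section~2 recalls SRND and defines what we mean by the absence of tuning. Section~3 reviews the five-dimensional see-saw. In section~4 we introduce the family symmetry and prove the four-dimensional bound. Section~5 contains the five-dimensional models, and section~6 our conclusions. Two lemmas and the calculation of the mixing angles are deferred to the appendices.

\section{Single Right-Handed Neutrino Dominance}

In the charged-lepton mass basis we write the light mass matrix as
\begin{equation}
m=V^*\diag(m_1,m_2,m_3)V^\dagger,\qquad m_1\le m_2\le m_3 .
\end{equation}
In the mass basis of the singlets, the see-saw gives $m=\sum_kz_kz_k^T$, with one flavor vector $z_k$ per singlet. SRND means that one vector $z_A$ is much longer than the others. It then fixes $m_3$ and $\theta_{23}$, while the remaining vectors determine $m_2$ and $\theta_{12}$.

In our models each coupling is a power of a small parameter $\eps$ times a complex order-one coefficient. We regard these coefficients as random variables with an arbitrary joint probability density that does not depend on $\eps$. We write $X\lesssim Y$ if for each $\eta>0$ there is a $C$ such that $\mathrm{Prob}(|X|>C|Y|)<\eta$ for all sufficiently small $\eps$. Further, $X\sim Y$ means $X\lesssim Y\lesssim X$, and $X\ll Y$ or $X=o(Y)$ means that $X/Y\to0$ in probability. These relations therefore hold ``without tuning''. We call a model \emph{bi-large} if
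\begin{equation}\label{bilarge}
m_2\ll m_3,\qquad V_{e3}\ll1,\qquad V_{e1}\sim V_{e2}\sim V_{\mu3}\sim V_{\tau3}\sim1 .
\end{equation}
This definition assumes neither SRND nor any relation between $\theta_{13}$ and the masses.

Our basic tool is the following fact, proved in appendix~A.

\begin{lemma}\label{lpoly}
Let $\xi$ be a set of order-one coefficients. Let $P$ be a polynomial of bounded degree in $\xi$ and $\xi^*$, whose own coefficients depend only on $\eps$ and the remaining parameters. Then $P(\xi)$ is of the order of the largest coefficient of $P$. The same holds for $P(T\xi)$ if the linear map $T$ does not depend on $\xi$ and $T,T^{-1}\lesssim1$.
\end{lemma}

\section{Five-Dimensional See-Saw}

We use the setting of Ref.~\cite{EH}. The standard model lives at a fixed point of a flat orbifold $S^1/Z_2$ with radius $R$. There are $n\ge2$ singlets in the bulk, with a constant, Lorentz-invariant (scalarlike) Majorana mass. Let $M$ be the resulting mass matrix of the zero modes, and choose a unitary $U$ with
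\begin{equation}
U^TMU=\diag(M_1,\dots,M_n),\qquad M_1\ge\dots\ge M_n>0 .
\end{equation}
In this basis, the odd and even components of singlet $k$ at Kaluza--Klein level $p\ge1$ have the mass matrix
\[
\begin{pmatrix}-M_k&-p/R\\-p/R&M_k\end{pmatrix}.
\]
Only the even components couple to the brane. Their Dirac mass matrix is $vYU/\sqrt{\pi RM_5}$, with an extra factor $1/\sqrt2$ for the zero modes. Here $Y$ is the Yukawa matrix, $v=174$~GeV, and $M_5$ is the five-dimensional cutoff scale. With
\begin{equation}
\frac1{2M_k}+\sum_{p\ge1}\frac{M_k}{M_k^2+p^2/R^2}=\frac{\pi R}2\coth(\pi RM_k)
\end{equation}
one obtains, to leading order in $v$ and up to an irrelevant sign, the known formula \cite{LRRR,Haba,EH}
\begin{equation}\label{ss}
m=\frac{v^2}{2M_5}\,YU\,\diag(f_1,\dots,f_n)\,U^TY^T,\qquad f_k=\coth(\pi RM_k).
\end{equation}
The four-dimensional see-saw corresponds to keeping only the zero modes, $f_k=1/(\pi RM_k)$. A vectorlike Majorana mass gives $f_k=\cot(\pi RM_k)$ instead.

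\section{Family Symmetry}

We assign $U(1)_F$ charges $l_a$ to the lepton doublets and $q_1\le\dots\le q_n$ to the left-handed singlet fields. Charges of the Higgs field, or of a field that generates the Majorana scale $M_\Psi$, can be absorbed into $l_a$ and $q_i$. After symmetry breaking,
\begin{equation}\label{FNform}
Y_{ai}=g_{ai}\,\eps^{\kappa(l_a+q_i)},\qquad M_{ij}=M_\Psi\,c_{ij}\,\eps^{\kappa(q_i+q_j)},
\end{equation}
with order-one coefficients $g_{ai}$ and $c_{ij}=c_{ji}$. For a flavon and its conjugate, $\kappa(x)=|x|$.

In this section we allow any convex function $\kappa$ with values in $[0,\infty]$. This includes two oppositely charged flavons with different vacuum expectation values. It also includes holomorphic zeros, for which $\kappa(x)=\infty$ at $x<0$. We only require that $\det M$ does not vanish identically.

\subsection{A Bound for All Four-Dimensional Models}

In four dimensions the light mass matrix is
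\begin{equation}
m=W^T\mt\,W,\qquad \mt=v^2\,YM^{-1}Y^T .
\end{equation}
The matrix $W$ contains the charged-lepton rotation and the normalization of the doublet kinetic terms. It may be arbitrary, as long as $W,W^{-1}\lesssim1$ and it does not depend on $g$ and $c$. Kinetic terms of the singlets cancel in $\mt$. We define $m_\beta^2=\sum_im_i^2|V_{ei}|^2$.

\begin{theorem}\label{th4}
In four dimensions, for any $n$ and any charges:
\begin{itemize}
\item[(a)] $\mt_{aa}\mt_{bb}\lesssim\mt_{ab}^2$ for all $a,b$.
\item[(b)] If $m_2\ll m_3$, then $m_{ee}\lesssim m_\beta^2/m_3+\sqrt{m_1m_2}$. The last term is absent if $W$ is diagonal.
\item[(c)] If $m_1\ll m_2\ll m_3$ and $V_{e2}\sim1$, then $\theta_{13}\gtrsim\sqrt{m_2/m_3}$.
\end{itemize}
In particular, the pattern (\ref{pattern}) does not occur.
\end{theorem}

\begin{proof}
(a) We use the exchange argument familiar from assignment problems with Monge costs \cite{Monge}. For $x\le x'$ and $y\le y'$, convexity gives
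\begin{equation}\label{monge}
\kappa(x+y')+\kappa(x'+y)\le\kappa(x+y)+\kappa(x'+y').
\end{equation}
Suppose two lists of charges are to be paired, at a cost $\kappa(x+y)$ per pair. By repeated use of (\ref{monge}), it is cheapest to sort one list upwards and the other downwards, and to pair them by position.

Let $D(i,j)=D(j,i)$ be the least cost of pairing the singlet charges without $q_i$ (rows) with the singlet charges without $q_j$ (columns). The corresponding cofactor of $M/M_\Psi$ has $\eps^{D(i,j)}$ as its leading power. Indeed, each of its monomials in $c$ describes a graph consisting of a path between $i$ and $j$ and some cycles. Pairings with the same monomial differ only in the orientation of the cycles. They have the same sign and cannot cancel.

Up to a common factor, Cramer's rule and Lemma~\ref{lpoly} now give $\mt_{ab}\det M\lesssim\eps^{\mu_{ab}}$, where
\begin{equation}
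\mu_{ab}=\min_{i,j}\big[\kappa(l_a+q_i)+D(i,j)+\kappa(l_b+q_j)\big].
\end{equation}
For $a\ne b$ this order is attained, because the monomials $g_{ai}g_{bj}$ are all different. It remains to show that $2\mu_{ab}\le\mu_{aa}+\mu_{bb}$.

Take $l_a\ge l_b$. Let $(i,j)$ attain $\mu_{aa}$, and let $(i',j')$ attain $\mu_{bb}$. Write $i_-\le i_+$ for the ordered pair $i,i'$, and $j_-\le j_+$ for the ordered pair $j,j'$. We claim that
\begin{equation}\label{split}
D(i,j)+D(i',j')\ge D(i_+,j_-)+D(i_-,j_+).
\end{equation}
The left side is the cost of a pairing of two lists. The row list is $(1,1,2,2,\dots,n,n)$ with one $i$ and one $i'$ deleted. The column list is $(n,n,\dots,1,1)$ with one $j$ and one $j'$ deleted. Pairing these lists by position costs no more. The odd positions contain once every row index except $i_+$ and once every column index except $j_-$. The even positions likewise omit just $i_-$ and $j_+$. This proves (\ref{split}).

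By (\ref{monge}) we also have
\[
\kappa(l_a+q_i)+\kappa(l_b+q_{i'})\ge\kappa(l_a+q_{i_-})+\kappa(l_b+q_{i_+}),
\]
and the same with $j$ in place of $i$. Adding the three inequalities gives
\begin{align*}
\mu_{aa}+\mu_{bb}\ge{}&\big[\kappa(l_a+q_{i_-})+D(i_-,j_+)+\kappa(l_b+q_{j_+})\big]\\
&+\big[\kappa(l_b+q_{i_+})+D(i_+,j_-)+\kappa(l_a+q_{j_-})\big]\ \ge\ 2\mu_{ab}.
\end{align*}

(b) The singular values of $\mt$ are of the orders $m_i$. By Lemma~\ref{lpoly}, each entry of $\mt$ vanishes or has a definite order in $\eps$. Some diagonal entry is of order $m_3$. Otherwise a principal $2\times2$ minor would be of order $m_3^2$, which contradicts $m_2\ll m_3$. Label the doublets so that $\mt_{33}\sim m_3$.

Let $w$ be the electron column of $W$, so that $m_{ee}=w^T\mt w$ and $\|\mt w\|\sim m_\beta$. The three terms of $(\mt w)_3=\sum_a\mt_{3a}w_a$ involve different monomials in $g$. Hence, by Lemma~\ref{lpoly},
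\begin{equation}\label{wm}
w_a\mt_{a3}\lesssim m_\beta\qquad(a=1,2,3).
\end{equation}
For $a,b\in\{1,2\}$ define $S_{ab}=\mt_{ab}-\mt_{a3}\mt_{b3}/\mt_{33}$. Then
\begin{equation}
m_{ee}=\frac{(\mt w)_3^2}{\mt_{33}}+w_1^2S_{11}+w_2^2S_{22}+2w_1w_2S_{12}.
\end{equation}
By part (a) and (\ref{wm}), each of the first three terms is $\lesssim m_\beta^2/m_3$. For the last term we use $\det S=\det\mt/\mt_{33}\sim m_1m_2$, which gives
\[
(w_1w_2S_{12})^2=(w_1^2S_{11})(w_2^2S_{22})-w_1^2w_2^2\det S\ \lesssim\ m_\beta^4/m_3^2+m_1m_2 .
\]
If $W$ is diagonal, then $w_1w_2=0$.

(c) We have $m_2|V_{e2}|^2\le|m_{ee}|+m_1+m_3|V_{e3}|^2$ and $m_\beta^2\le m_2^2+m_3^2|V_{e3}|^2$. With (b) this gives
\[
m_2\lesssim m_3|V_{e3}|^2+\big(m_2^2/m_3+\sqrt{m_1m_2}+m_1\big).
\]
The bracket is $o(m_2)$, and the claim follows.
\end{proof}

The bound in (c) is attained, as Theorem~\ref{thlaw} will show. The condition $m_1\ll m_2$ cannot be dropped, because of the models with a pseudo-Dirac pair of singlets in Refs.~\cite{King99,AFM}. Part (b) constrains that case as well. For diagonal $W$, a bi-large model with $\theta_{13}^2\ll m_2/m_3$ must have $m_{ee}\ll m_2$, and therefore $m_1/m_2=\tan^2\theta_{12}+o(1)$.

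\section{Five-Dimensional Neutrino Mass Models}

The Kaluza--Klein tower is not covered by Theorem~\ref{th4}. Its mass terms are correlated by locality in the fifth dimension, and it contains the additional scale $1/R$.

From now on $\kappa(x)=|x|$ and $0\le q_1\le\dots\le q_n$. The doublet charges are arbitrary. As in Ref.~\cite{EH}, we take the charged leptons to be diagonal, and we quote light masses in units of $v^2/(2M_5)$. Appendix~A proves the following lemma.

\begin{lemma}\label{lheavy}
$M_k\sim M_\Psi\eps^{2q_k}$ and $U_{ik}\lesssim\eps^{|q_i-q_k|}$, also if some charges coincide.
\end{lemma}

We parametrize the radius by $\pi RM_\Psi=\eps^{-2t}$. Since $\coth x$ is of order $1+1/x$,
\begin{equation}\label{hk}
f_k\sim\eps^{-2h_k},\qquad h_k=\max(0,\,q_k-t).
\end{equation}
For $t\le q_1$ these are the orders of the four-dimensional see-saw. For $t\ge q_n$ all $h_k$ vanish, and we call the see-saw \emph{saturated}. Equation (\ref{hk}) also holds for a vectorlike mass, as long as the $\pi RM_k$ stay away from the nonzero multiples of $\pi/2$.

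Equation (\ref{ss}) now takes the form
\begin{equation}\label{zform}
m=\sum_kz_kz_k^T,\qquad z_{\alpha k}=\xi_{\alpha k}\,\eps^{d_{\alpha k}},\qquad d_{\alpha k}=|l_\alpha+q_k|-h_k ,
\end{equation}
where
\[
\xi_{\alpha k}=\sqrt{f_k}\,\eps^{h_k}\sum_ig_{\alpha i}(T_\alpha)_{ik},\qquad
(T_\alpha)_{ik}=\eps^{|l_\alpha+q_i|-|l_\alpha+q_k|}\,U_{ik}.
\]
Lemma~\ref{lheavy} and the triangle inequality give $T_\alpha\lesssim1$. Since $|\det T_\alpha|=1$, also $T_\alpha^{-1}\lesssim1$. Hence Lemma~\ref{lpoly} applies to polynomials in $\xi$. The same argument shows that a charged-lepton rotation with entries $W_{a\alpha}\lesssim\eps^{|l_a-l_\alpha|}$ changes none of the following results.

\subsection{Classification of the Charges}

\begin{theorem}\label{thclass}
Suppose $f_k\sim\eps^{-2h_k}$ with any real exponents $h_k$. The model (\ref{zform}) is bi-large if and only if there are singlets $A\ne B$ and numbers $\rho<\sigma$ such that
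\begin{itemize}
\item[(i)] $d_{\mu A}=d_{\tau A}=\rho<d_{eA}$,
\item[(ii)] $d_{\alpha k}\ge\sigma$ for all $\alpha$ and all $k\ne A$,
\item[(iii)] $d_{eB}=\min(d_{\mu B},d_{\tau B})=\sigma$.
\end{itemize}
In that case
\begin{equation}\label{orders}
m_3\sim\eps^{2\rho},\qquad m_2\sim\sqrt{\Delta m^2_{21}}\sim\eps^{2\sigma},\qquad m_1\sim\eps^{2\gamma},\qquad
\theta_{13}\sim\eps^{2(\sigma-\rho)}+\eps^{d_{eA}-\rho},
\end{equation}
where $\gamma$ is the least $d_{\alpha k}$ with $k\ne A,B$. For $n=2$, $m_1=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lpoly}, $m_{\alpha\beta}\sim\max_k\eps^{d_{\alpha k}+d_{\beta k}}$. Thus $m_3\sim\eps^{2\rho}$, where $\rho$ is the least of all $d_{\alpha k}$. In a bi-large model $m_{\mu\tau}\sim m_3$ and $m_{ee}\ll m_3$, so some singlet $A$ satisfies (i).

Assume (i), and let $\sigma$ be the least $d_{\alpha k}$ with $k\ne A$. Write $m=z_Az_A^T+N$. The first term has rank one, so $m_2\le\|N\|\lesssim\eps^{2\sigma}$. Let $\sigma$ be attained at $(\alpha,k)$, and choose $\beta\in\{\mu,\tau\}$ different from $\alpha$. The minor $m_{\alpha\alpha}m_{\beta\beta}-m_{\alpha\beta}^2$ contains $\xi_{\alpha k}^2\xi_{\beta A}^2$ with coefficient $\eps^{2\sigma+2\rho}$, and its modulus is at most $m_2m_3$. Hence $m_2\sim\eps^{2\sigma}$, and $m_2\ll m_3$ is equivalent to $\sigma>\rho$.

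Assume now also $\sigma>\rho$. In appendix~B we show that $V_{e3}\ll1$, $V_{\mu3}\sim V_{\tau3}\sim1$ and $\Delta m^2_{21}\sim m_2^2$. We also show there that $\sin2\theta_{12}\sim1$ if some singlet $B$ satisfies (iii), and $\sin2\theta_{12}\ll1$ otherwise. This proves the equivalence.

Exchanging $\mu$ and $\tau$ if necessary, let $d_{\tau B}=\sigma$. To find $\theta_{13}$, consider
\begin{equation}
(mm^\dagger)_{e\tau}=\sum_{\beta,k,k'}z_{ek}z_{\beta k}\,z^*_{\tau k'}z^*_{\beta k'}=m_3^2\,V^*_{e3}V_{\tau3}+O(m_2^2).
\end{equation}
As a polynomial in $\xi$ and $\xi^*$, this sum has positive coefficients. The largest one occurs for $\beta=\tau$, $k'=A$, and $k=A$ or $B$. The sum is therefore of order $\eps^{2\rho}(\eps^{d_{eA}+\rho}+\eps^{2\sigma})$, which is much larger than $m_2^2$. This gives the stated order of $\theta_{13}$.

Finally, by the Cauchy--Binet formula, $\det m$ is the sum of the squared $3\times3$ minors of $(z_{\alpha k})$. Its coefficients are $\lesssim\eps^{2(\rho+\sigma+\gamma)}$. This order is attained: whichever flavor realizes $\gamma$, the other two flavors can be assigned to $A$ and $B$ with exponents $\rho$ and $\sigma$. Since $|\det m|=m_1m_2m_3$, we get $m_1\sim\eps^{2\gamma}$.
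\end{proof}

SRND is thus necessary for a bi-large model in this class. Conditions (i) and (iii), with $d_{\tau B}=\sigma$, also imply
\begin{equation}\label{mid}
l_e\ne l_\tau,\qquad q_B=-\tfrac12(l_e+l_\tau).
\end{equation}
A model whose charges are all non-negative is therefore never bi-large, whatever the $h_k$. This explains why the models of this type in Ref.~\cite{EH} need two electron couplings that differ by a factor of about six.

\subsection{The Reactor Angle}

\begin{theorem}\label{thlaw}
Every bi-large model with the weights (\ref{hk}) satisfies
\[
m_2/m_3\lesssim\theta_{13}\lesssim\sqrt{m_2/m_3}\qquad\mbox{and}\qquad m_{ee}\sim m_2 .
\]
If the dominant singlet has $\pi RM_A\gtrsim1$, then $\theta_{13}\sim m_2/m_3$. If all singlets have $\pi RM_k\lesssim1$, then $\theta_{13}\sim\sqrt{m_2/m_3}$.
\end{theorem}

\begin{proof}
Put $b=|l_e-l_\tau|/2$ and $\Delta=|q_A-q_B|$. By (\ref{mid}), $q_B$ is the midpoint of $-l_e$ and $-l_\tau$. By (i), $q_A$ lies on the same side of this point as $-l_\tau$. Hence
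\[
\sigma=b-h_B,\qquad \rho=|b-\Delta|-h_A,\qquad d_{eA}=b+\Delta-h_A .
\]
Equation (\ref{hk}) gives $|h_A-h_B|\le\Delta$, so
\begin{equation}\label{dea}
d_{eA}-\sigma=\Delta-(h_A-h_B)\ge0 .
\end{equation}
Together with (\ref{orders}) and (\ref{zform}), this proves the two bounds on $\theta_{13}$ and $m_{ee}\sim m_2$.

Next,
\[
(d_{eA}-\rho)-2(\sigma-\rho)=\big(\Delta+|b-\Delta|-b\big)+2(h_B-h_A)\ge2(h_B-h_A).
\]
If $\pi RM_A\gtrsim1$, then $h_A=0\le h_B$. The first term in the expression (\ref{orders}) for $\theta_{13}$ then sets the order, and $\theta_{13}\sim m_2/m_3$.

If all $\pi RM_k\lesssim1$, then $h_A-h_B=q_A-q_B=\pm\Delta$. The lower sign is excluded by $0<\sigma-\rho\le\Delta+h_A-h_B$. So (\ref{dea}) gives $d_{eA}=\sigma$, and $\theta_{13}\sim\eps^{\sigma-\rho}\sim\sqrt{m_2/m_3}$.
\end{proof}

In the saturated regime, $d_{\alpha k}$ is the distance between $q_k$ and $-l_\alpha$. Up to the exchange of $\mu$ and $\tau$, the solutions of (i)--(iii) then form two families:
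\begin{equation}\label{fam}
\begin{array}{llll}
\mbox{I:}&l_e=l_\tau\pm2\sigma,\quad&l_\mu=l_\tau,&|q_A+l_\tau|=\rho<\sigma;\\[0.5ex]
\mbox{II:}&l_e=l_\tau\pm2\sigma,&l_\mu=l_\tau\mp2\rho,\quad&q_A=-\tfrac12(l_\mu+l_\tau),\quad 0<\rho<\sigma .
\end{array}
\end{equation}
In both, $q_B$ is given by (\ref{mid}), and all further singlets are at a distance of at least $\sigma$ from every $-l_\alpha$. The signs in family II are correlated, because equal signs would give $d_{\mu B}<\sigma$. The full pattern (\ref{pattern}) arises exactly when the distances of the further singlets exceed $\sigma$.

Family II has $m_{e\mu}\lesssim\eps^{2\sigma+2\rho}\ll m_2$. For $m_1\ll m_2$ this gives, at leading order, the relation of Ref.~\cite{FGY},
\[
\theta_{13}=\frac{m_2}{2m_3}\sin2\theta_{12}\cot\theta_{23}\approx0.08\cot\theta_{23}.
\]
This is too small, also with $\mu$ and $\tau$ exchanged. We therefore turn to family I.

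\subsection{A Model with Sequential Dominance}

We assign the charges
\begin{equation}\label{model}
(l_e,l_\mu,l_\tau)=(-4,-2,-2),\qquad(q_1,q_2,q_3)=(0,2,3),
\end{equation}
so that
\begin{equation}
Y\sim\begin{pmatrix}\eps^4&\eps^2&\eps\\ \eps^2&1&\eps\\ \eps^2&1&\eps\end{pmatrix}.
\end{equation}
In four dimensions the second and third singlets contribute equally. Then $m_2\sim m_3$, and there is no SRND.

For $\pi RM_\Psi\gtrsim\eps^{-6}$ the see-saw is saturated. Theorem~\ref{thclass} applies with $A=2$, $B=3$ and $(\rho,\sigma,\gamma)=(0,1,2)$, and it gives
\begin{equation}\label{pred}
m_1:m_2:m_3\sim\eps^4:\eps^2:1,\qquad\theta_{12},\theta_{23}\ \mbox{large},\qquad\theta_{13}\sim\eps^2 .
\end{equation}
These orders depend on neither $R$ nor $M_\Psi$. By Theorem~\ref{th4}, no four-dimensional model (\ref{FNform}) reproduces them.

The symmetry also allows the brane operator $\ell_\alpha\ell_\beta HH/M_5$. In the saturated regime it has the same overall scale as the see-saw term, so it must be checked. Here its entries are $\eps^{|l_\alpha+l_\beta|}\lesssim\eps^4$. It can only affect $m_1$ at leading order, and it keeps $m_1\lesssim\eps^4$. By contrast, in the first scalarlike model of Ref.~\cite{EH} its $e\mu$ entry is neutral and as large as $m_3$.

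Charges $(-9,-6,-3)$ for the fields $e^c,\mu^c,\tau^c$ give charged-lepton Yukawa couplings of order $\eps^{13},\eps^8,\eps^5$. These have the observed size for the value of $\eps$ used below.

\subsubsection{Suitable Parameter Values}

Take $c$ to be the unit matrix, $f_k=1$, no contact operator, and
\begin{equation}\label{bench}
Y=\begin{pmatrix}\eps^4&\eps^2&\eps\\ \eps^2e^{i\chi}&1&\eps e^{i\varphi}\\ \eps^2e^{-i\chi}&1&\eps e^{-i\varphi}\end{pmatrix},
\qquad\eps^2=0.14,\quad\varphi=66^\circ,\quad\chi=60^\circ .
\end{equation}
All nine coefficients $g_{\alpha i}$ have modulus one.

The phases respect $\mu$--$\tau$ reflection \cite{mutau}, which lets us diagonalize by hand. Each column has the form $(x,y,y^*)$ with real $x$. A fixed unitary transformation in the $\mu\tau$ plane maps it to the real vector $(x,\sqrt2\,\mathrm{Re}\,y,\sqrt2\,\mathrm{Im}\,y)$. In this basis
\begin{equation}
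m=\begin{pmatrix}0.15998&0.28046&0.18423\\0.28046&2.05612&0.12101\\0.18423&0.12101&0.26308\end{pmatrix}.
\end{equation}
The characteristic polynomial is
\[
\lambda^3-2.47918\,\lambda^2+0.78471\,\lambda-0.006220,
\]
with the roots $0.00813$, $0.36265$ and $2.10840$. The heaviest eigenvector is proportional to $(0.1516,\,1,\,0.0807)$, which fixes $\theta_{13}$. The identity $m_{ee}=\sum_im_i|V_{ei}|^2$, valid for this positive matrix, then fixes $\theta_{12}$. We normalize to $\Delta m^2_{31}=2.514\cdot10^{-3}\,\mathrm{eV}^2$, which requires $M_5\approx6.4\cdot10^{14}$~GeV, and obtain
\begin{equation}\label{fit}
\Delta m^2_{21}=7.43\cdot10^{-5}\,\mathrm{eV}^2,\qquad\sin^2\theta_{12}=0.303,\qquad\sin^2\theta_{13}=0.0223 .
\end{equation}
The reflection symmetry gives $\sin^2\theta_{23}=1/2$ and $\delta_{CP}=\pm90^\circ$, where complex conjugation of $Y$ reverses the sign. The three angles and both splittings lie within the $1\sigma$ ranges of (\ref{data}), and $\delta_{CP}=270^\circ$ lies within the $3\sigma$ range. At this point $m_1\approx0.2$~meV and $|m_{ee}|\approx3.8$~meV. These numbers come from a fit; the predictions of the symmetry are the orders (\ref{pred}).

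The approximation $f_k=1$ is accurate to $10^{-4}$ for $\pi RM_\Psi\ge2000$. If $M_5$ is the five-dimensional Planck scale, $M_5^3R\approx(2.4\cdot10^{18}\,\mathrm{GeV})^2$, then $RM_5\approx10^7$. The condition is then met for all $M_\Psi\gtrsim10^{-4}M_5$, and no mass needs to be adjusted to a multiple of $1/(2R)$.

\section{Conclusions}

We have shown that an extra dimension changes which neutrino spectra a $U(1)_F$ see-saw can explain. In four dimensions, a fully hierarchical spectrum with a large solar angle forces $\theta_{13}\gtrsim\sqrt{m_2/m_3}$, whatever the charges and the number of singlets. For bulk singlets with charges of one sign, we have classified all bi-large models. In these, $\theta_{13}\sim m_2/m_3$ holds as soon as the dominant singlet reaches the compactification scale. The model (\ref{model}) realizes this relation together with sequential dominance.

The measured $\sin\theta_{13}\approx0.15$ is close to $m_2/m_3\approx0.17$ and well below $\sqrt{m_2/m_3}\approx0.41$. Our theorems concern powers of $\eps$, however. They do not exclude four-dimensional models experimentally, since a factor of about three in the coefficients can bridge this gap.

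Theorem~\ref{th4} assumes a single $U(1)_F$ and a single Majorana scale. It does not cover discrete or non-Abelian symmetries, or a second source of neutrino mass. The five-dimensional classification does not cover singlet charges of both signs, bulk Dirac masses \cite{WY} or brane-localized Majorana masses. These cases remain to be studied.

\appendix
\section{Orders of Magnitude}

\paragraph{Proof of Lemma~\ref{lpoly}.}
The upper bound is immediate. For the lower bound, first let all parameters be independent Gaussians, and condition on those not contained in $\xi$. Normalize the largest coefficient of $P$ to modulus one. We need $\mathrm{Prob}(|P(\xi)|\le\delta)\to0$ as $\delta\to0$, uniformly in $P$.

Suppose this fails. Then there are normalized polynomials $P_j$ and numbers $\delta_j\to0$ with $\mathrm{Prob}(|P_j|\le\delta_j)\ge\eta>0$. By compactness, a subsequence converges to a polynomial $P\ne0$. With probability at least $\eta$, infinitely many of the events $|P_j|\le\delta_j$ occur, so $P$ vanishes with probability at least $\eta$. This is impossible, since the zeros of a nonzero polynomial have measure zero.

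Any other distribution with a density is absolutely continuous with respect to the Gaussian one. Events of uniformly small probability therefore remain so. Finally, composition with $T$ changes the largest coefficient of $P$ by a factor that is bounded above and below in terms of $\|T\|$ and $\|T^{-1}\|$. \qed

\paragraph{Proof of Lemma~\ref{lheavy}.}
Write $M=M_\Psi EcE$ with $E=\diag(\eps^{q_i})$. The product $M_1\cdots M_k$ is the operator norm of the matrix of $k\times k$ minors of $M$. No minor is of larger order than the leading principal one, which is of order $M_\Psi^k\eps^{2(q_1+\dots+q_k)}$. This gives $M_k\sim M_\Psi\eps^{2q_k}$.

Fix $k$ and set $y_i=\eps^{q_i}U_{ik}$. The equation $MU=U^*\diag(M_1,\dots,M_n)$ reads
\begin{equation}\label{tak}
M_\Psi\,\eps^{q_i}(cy)_i=M_kU_{ik}^* .
\end{equation}
For $i\ge k$ we have $|y_i|\le\eps^{q_k}$. For $i<k$, eq.~(\ref{tak}) gives $(cy)_i\lesssim\eps^{2q_k-q_i}\le\eps^{q_k}$. The leading $(k-1)\times(k-1)$ block of $c$ is invertible with probability one, so $y_i\lesssim\eps^{q_k}$ for all $i$. The definition of $y$ then gives $U_{ik}\lesssim\eps^{q_k-q_i}$, and (\ref{tak}) gives $U_{ik}\lesssim\eps^{q_i-q_k}$. \qed

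\section{Mixing Angles}

We complete the proof of Theorem~\ref{thclass}. Assume (i), and let $m=z_Az_A^T+N$ with $N\lesssim m_2\sim\eps^{2\sigma}\ll m_3$.

Let $u$ be the third column of $V^*$, so that $mu^*=m_3u$. Project this equation orthogonally to $z_A$. It shows that the sine of the angle between $u$ and $z_A$ is at most $\|N\|/m_3\lesssim m_2/m_3$. With (i), this gives $V_{e3}\ll1$ and $V_{\mu3}\sim V_{\tau3}\sim1$.

Let $Q=1-uu^\dagger$. The part of $m$ that belongs to the two lighter states is $QmQ^T$. By the bound on the angle, $Qz_Az_A^TQ^T\lesssim m_2^2/m_3\ll m_2$. Define
\[
e=(1,0,0)^T,\qquad x=(0,\,\xi_{\tau A},\,-\xi_{\mu A})^T .
\]
Up to $o(1)$, $Q$ is the projector onto the plane spanned by $e$ and $x^*$. Up to $o(m_2)$, the light block is therefore the symmetric $2\times2$ matrix with the entries
\[
N_{ee}=e^TNe,\qquad N_{ex}=e^TNx/\|x\|,\qquad N_{xx}=x^TNx/\|x\|^2 .
\]
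Multiplying this matrix by its adjoint gives
\begin{align}
\Delta m^2_{21}\cos2\theta_{12}&=|N_{xx}|^2-|N_{ee}|^2+o(m_2^2),\label{cos}\\
\Delta m^2_{21}\sin2\theta_{12}&=2\,|N_{ee}N_{ex}^*+N_{ex}N_{xx}^*|+o(m_2^2).\label{sin}
\end{align}
Put $d_{xk}=\min(d_{\mu k},d_{\tau k})$. By Lemma~\ref{lpoly}, with all maxima taken over $k\ne A$,
\[
N_{ee}\sim\max\eps^{2d_{ek}},\qquad N_{xx}\sim\max\eps^{2d_{xk}},\qquad N_{ex}\sim\max\eps^{d_{ek}+d_{xk}} .
\]
In particular, $|N_{ee}|+|N_{xx}|\sim\eps^{2\sigma}$.

After multiplication by powers of $\|x\|\sim1$, the explicit terms in (\ref{cos}) and (\ref{sin}) are polynomials in $\xi$ and $\xi^*$. Their total degrees in the electron couplings $\xi_{ek},\xi^*_{ek}$ are zero and four in (\ref{cos}), and three and one in (\ref{sin}). In neither equation do the two terms share a monomial, so by Lemma~\ref{lpoly} they do not cancel.

Equation (\ref{cos}) thus gives $\Delta m^2_{21}\sim m_2^2$. Equation (\ref{sin}) shows that $\sin2\theta_{12}$ equals a quantity of order $\max\eps^{d_{ek}+d_{xk}-2\sigma}$, up to $o(1)$. Since $d_{ek},d_{xk}\ge\sigma$, this is of order one if some $B\ne A$ has $d_{eB}=d_{xB}=\sigma$, and it tends to zero otherwise. This is condition (iii). \qed

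\end{document}
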